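\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\id}{\mathbb{I}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\low}[1]{\begin{pmatrix}1&0\\ #1&1\end{pmatrix}}
\newcommand{\upp}[1]{\begin{pmatrix}1& #1\\0&1\end{pmatrix}}
\numberwithin{equation}{section}

\begin{document}

\title[The Toda Lattice with Long-Range Data]{Long-Time Asymptotics of the Toda Lattice for Long-Range Initial Data}
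\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the long-time asymptotics of the Toda lattice in the similarity region for initial data which are the sum of a sequence with finite first moment and a smooth tail decaying like an arbitrarily small power of $|n|$. The solution is an explicit mean flow, which can be much larger than $t^{-1/2}$, plus an explicit oscillation of order $t^{-1/2}$. Nothing is assumed about the band edges or the eigenvalues, of which there may be infinitely many.
\end{abstract}

\maketitle

\section{Introduction}

The Toda lattice \cite{ta} consists of unit masses on a line, each tied to its two neighbors by a spring with potential $\E^{-r}+r-1$. If $q(n,t)$ and $p(n,t)$ are the displacements and momenta, then Flaschka's variables \cite{fl}
\[
a(n,t)=\tfrac12\E^{-(q(n+1,t)-q(n,t))/2},\qquad b(n,t)=-\tfrac12p(n,t)
\]
satisfy
\be\label{toda}
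\aligned
\dot a(n,t)&=a(n,t)\big(b(n+1,t)-b(n,t)\big),\\
\dot b(n,t)&=2\big(a(n,t)^2-a(n-1,t)^2\big).
\endaligned
\ee
This is a Lax equation for the Jacobi operator
\[
(H\psi)(n)=a(n)\psi(n+1)+a(n-1)\psi(n-1)+b(n)\psi(n),
\]
and bounded data give unique global bounded solutions \cite[Ch.~12]{tjac}.

A well localized disturbance of the rest state $a=\frac12$, $b=0$ emits finitely many solitons into $|n/t|>1$. In the similarity region $|n/t|<1$ it leaves an oscillation of size $t^{-1/2}$. The formula for this oscillation is the lattice analog of that of Zakharov and Manakov \cite{zm}. It was found by Novokshenov and Habibullin \cite{nh}, and Kamvissis \cite{km} proved it in the absence of solitons by the method of Deift and Zhou \cite{dz}. Kr\"uger and Teschl \cite{kt} proved it for all data with a finite sixth moment, with an error $O(t^{-\sig})$ for every $\sig<1$. Recently Lin, Yan, and Zhang \cite{lyz} reduced the assumption to a third moment, with an error $O(t^{-3/4})$. They assume that the reflection coefficient has modulus less than one at the band edges, and they also treat the Painlev\'e zones.

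These works rest on short-range scattering theory, which is not available for data as simple as
\be\label{example}
a(n,0)=\tfrac12,\qquad b(n,0)=(1+n^2)^{-\alpha/2},\qquad 0<\alpha\le\tfrac12 .
\ee
Here the usual Jost solutions do not exist, $H$ has infinitely many eigenvalues, and the energy is infinite. Our aim is to find the asymptotics for data with tails of this kind, for every $\alpha>0$. We will prove (Theorem~\ref{thm:main}) that
\[
b(n,t)=\ti b(n,t)+\Big(\frac{2\nu|\sin\theta_0|}{t}\Big)^{1/2}\cos\Theta(n,t)+O(t^{-1/2-\alpha}\log t),
\]
where $\cos\theta_0=-n/t$, with a similar formula for $a$. The mean flow $\ti b$ is of order $t^{-\alpha}$ and is determined by two algebraic equations of hodograph type. The phase $\Theta$ differs from the short-range one by terms of order $t^{1-\alpha}$. When there is no tail we obtain the classical formula under a first moment condition, with error $O(t^{-1}\log t)$. This improves both the hypothesis and the error in the similarity region results of \cite{kt} and \cite{lyz}.

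The difficulty lies at the band edges, where we have no usable description of the spectral data. We enclose each edge, together with all eigenvalues on its side, in a rectangle. As a parametrix in this rectangle we use the transfer matrix of an auxiliary lattice. That lattice has the same tail as the given one, but it is slowly varying and evolves under a generalized Toda flow. The flow is chosen so that the parametrix has the required phase, and it is controlled by an energy estimate.

Several ingredients are taken from the literature. The analysis near the stationary point follows \cite{dz,its,kt}. Our phase function is a $g$-function in the sense of Deift, Venakides, and Zhou \cite{dvz}; for the continuum limit of the Toda lattice see Deift and McLaughlin \cite{dm}. Modified Jost solutions for long-range Jacobi operators are well known, see Benzaid and Lutz \cite{bl} and Yafaev \cite{ya}. Toda flows generated by nonpolynomial functions were introduced by Ong and Remling \cite{or}. Symmetrizing with a convex conserved quantity goes back to Friedrichs and Lax \cite{frl}. For the Korteweg--de Vries equation, Rybkin \cite{ry} studies Wigner--von Neumann tails, and \cite{coul} obtains a logarithmic soliton displacement for a Coulomb tail, also with the help of a separately evolved tail. Wave packets on a mean flow are treated by modulation theory in \cite{ceh}.

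\section{Main results}\label{sec:main}

We write $u=(\log(2a),b)$, so that the rest state is $u=0$.

\begin{hypothesis}\label{hyp}
There is an $\alpha\in(0,\frac12]$ such that $u(n,0)=v(n)+w(n)$, where $v\in C^3(\R,\R^2)$ and
\[
|v^{(k)}(x)|\le const\,(1+|x|)^{-\alpha-k},\quad 0\le k\le3,\qquad \sum_{n\in\Z}|n|\,|w(n)|<\infty .
\]
\end{hypothesis}

Tails which decay faster than $|x|^{-1/2}$ are included by taking $\alpha=\frac12$.

For constant $u$ the spectrum of $H$ is the band with edges $e_\pm(u)=b\pm2a$. Set
\[
y(\lam,u)=\sqrt{(\lam-e_-)(\lam-e_+)},\qquad z(\lam,u)=\frac{\lam-b-y(\lam,u)}{2a},
\]
where $y\sim\lam$ at infinity, and abbreviate $y_0=y(\cdot,0)$. Then $\lam=b+a(z+z^{-1})$ and $|z|\le1$. At real points we always take the boundary value from above.

Fix $C\in(0,1)$. We consider $|n/t|\le1-C$ and put
\[
\lam_0=-\frac nt=\cos\theta_0,\qquad\theta_0\in(-\pi,0).
\]
Let $\rho\in(0,C/10)$ be a small number depending only on $C$; it is fixed in Lemma~\ref{lem:sign}. By moving a compactly supported part of $v$ into $w$, we can and will assume that $v$ takes values in
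\[
\mathcal N=\{u\,|\,|e_\pm(u)\mp1|\le\rho/8\}.
\]

We begin with the scattering data. With the principal logarithm, let
\[
W(\lam,x)=\int_0^x\log z(\lam,v(s))\,ds .
\]
The modified Jost solutions $\psi_\pm$ of $H(0)\psi=\lam\psi$ are normalized by $\psi_\pm(j)\E^{\mp W(\lam,j)}\to1$ as $j\to\pm\infty$. On $I=[-1+\frac\rho2,1-\frac\rho2]$ the transmission and reflection coefficients are defined by
\be\label{scat}
T\psi_\mp=\ol{\psi_\pm}+R_\pm\psi_\pm,\qquad R=R_+,\qquad \nu(\lam)=-\frac1\pi\log|T(\lam)| .
\ee
Put $\Lambda=\|H(0)\|+2$. By Lemma~\ref{lem:scat} below, $\log T$ has an analytic extension, real at infinity, to
\[
\mathcal O=\C\setminus\big([1-\Lambda,\Lambda-1]\cup\{|\lam-1|\le\tfrac\rho2\}\cup\{|\lam+1|\le\tfrac\rho2\}\big).
\]
Let $\gamma(\lam_0)$ be a counterclockwise loop in $\mathcal O$ from $\lam_0+\I0$ to $\lam_0-\I0$ which crosses the real axis at $-\Lambda$. For $\lam$ outside this loop set
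\be\label{defd}
\aligned
d(\lam)&=\frac{y_0(\lam)}{2\pi\I}\int_{\gamma(\lam_0)}\frac{\log T(\mu)}{y_0(\mu)}\frac{d\mu}{\mu-\lam},\\
\chi(\lam_0)&=\lim_{\lam\downarrow\lam_0}\big(\im d(\lam)+\nu(\lam_0)\log(\lam-\lam_0)\big).
\endaligned
\ee

Next we define the mean flow. Given $x_+,x_-\in\R$, let $\ti u=(\log(2\ti a),\ti b)$ be the constant state with
\be\label{mean}
e_+(\ti u)=e_+(v(x_+)),\qquad e_-(\ti u)=e_-(v(x_-)).
\ee
Write $\ti y=y(\cdot,\ti u)$, $\ti z=z(\cdot,\ti u)$, and $\ti W(\lam,x)=W(\lam,x)-x\log\ti z(\lam)$. Both $\ti W$ and $\ti y$ change sign across the middle of the band. Hence $\ti W/\ti y$ is analytic outside the discs $|\lam\mp1|\le\rho/8$, and it vanishes at infinity. For $\lam$ outside the circle of integration, which is counterclockwise, let
\[
\mathcal C_\pm(\lam,x)=\frac1{2\pi\I}\oint_{|\mu\mp1|=\rho/4}\frac{\ti W(\mu,x)}{\ti y(\mu)}\frac{d\mu}{\lam-\mu},\qquad
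\pi_\pm(\lam)=\mathcal C_\pm(\lam,x_+)-\mathcal C_\pm(\lam,x_-).
\]
The points $x_\pm=x_\pm(n,t)$ are determined by
\be\label{hodo}
x_+=n+2\ti a\big(t+\pi_-(e_+(\ti u))\big),\qquad x_-=n-2\ti a\big(t-\pi_+(e_-(\ti u))\big).
\ee
On the square $|x_\pm-(n\pm t)|\le Ct/2$ the right-hand sides equal $n\pm t+O(t^{1-\alpha})$, and their derivatives with respect to $x_\pm$ are $O(t^{-\alpha})$. So for large $t$ the contraction principle gives a unique solution in this square, and
\be\label{xpm}
x_\pm=n\pm t+O(t^{1-\alpha}).
\ee

Finally, the phase function is
\be\label{defG}
G(\lam)=n\log\ti z(\lam)+\ti y(\lam)\big(\mathcal C_+(\lam,x_+)+\mathcal C_-(\lam,x_-)-t\big).
\ee
It is purely imaginary on $I$ and extends analytically across $I$ from above. On bounded sets with $|\lam\mp1|\ge\rho/3$ we have
\be\label{GPhi}
G=\frac t2\Phi+O(t^{1-\alpha}),\qquad \Phi=z-z^{-1}+2\frac nt\log z,\quad z=z(\lam,0).
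\ee
Here $\Phi'(\lam_0)=0$, $\Phi''(\lam_0)=2\I/|\sin\theta_0|$, and $\Phi(\lam_0)=\I\Phi_0$ with $\Phi_0=2(\sin\theta_0-\theta_0\cos\theta_0)$. Thus $G'$ has a unique zero $\lam_*$ near $\lam_0$. It is real, and $\lam_*=\lam_0+O(t^{-\alpha})$.

\begin{theorem}[Similarity region]\label{thm:main}
Assume Hypothesis~\ref{hyp}. Then, uniformly for $|n/t|\le1-C$ as $t\to\infty$,
\begin{align*}
a(n-1,t)&=\ti a+\Big(\frac{\nu|\sin\theta_0|}{2t}\Big)^{1/2}\cos(\Theta-\theta_0)+O(t^{-1/2-\alpha}\log t),\\
b(n,t)&=\ti b+\Big(\frac{2\nu|\sin\theta_0|}{t}\Big)^{1/2}\cos\Theta+O(t^{-1/2-\alpha}\log t).
\end{align*}
Here $\ti a,\ti b$ are given by \eqref{mean} and \eqref{hodo}, $\nu=\nu(\lam_0)$, and
\[
\Theta=2\im G(\lam_*)+\nu\log\frac{2t}{|\sin\theta_0|}+2\chi(\lam_0)+\arg R(\lam_0)-\arg\Gamma(\I\nu)+\frac\pi4 .
\]
The oscillatory terms are zero if $R(\lam_0)=0$.
\end{theorem}

Taking $v=0$ and $\alpha=\frac12$ gives the short-range case.

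\begin{corollary}\label{cor:short}
If $\sum_n|n|\big(|a(n,0)-\frac12|+|b(n,0)|\big)<\infty$, the formulas of Theorem~\ref{thm:main} hold with $\ti a=\frac12$, $\ti b=0$, $2\im G(\lam_*)=t\Phi_0$, and with errors $O(t^{-1}\log t)$.
\end{corollary}

In this case $\E^{-d}$ is the partial transmission coefficient of \cite{kt}, and the leading terms are those obtained by taking differences in \cite[Thm.~2.2]{kt}. The next corollary shows the first-order effect of a tail.

\begin{corollary}
Let $\alpha<\frac12$ and $\delta_\pm(x)=e_\pm(v(x))\mp1$. Then $e_\pm(\ti u)=\pm1+\delta_\pm(n\pm t)+O(t^{-2\alpha})$ and
\[
2\im G(\lam_*)=t\Phi_0-|\sin\theta_0|\left(\int_0^{n+t}\frac{\delta_+(x)\,dx}{1-\lam_0}-\int_{n-t}^0\frac{\delta_-(x)\,dx}{1+\lam_0}\right)+O(t^{1-2\alpha}).
\]
\end{corollary}

\begin{proof}
The first claim follows from \eqref{xpm}. For the second, insert
\[
\log z(\lam,v)=\log z(\lam,0)+y_0\Big(\frac{\delta_+}{2(\lam-1)}-\frac{\delta_-}{2(\lam+1)}\Big)+O(|v|^2)
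\]
and the corresponding expansions of $\log\ti z$ and $\ti y$ into \eqref{defG}. The terms containing $\delta_\pm(x_\pm)$ cancel up to $O(t^{1-2\alpha})$ by \eqref{xpm}. Replacing $x_\pm$ by $n\pm t$ and $\lam_*$ by $\lam_0$ causes errors of the same order.
\end{proof}

For the data \eqref{example} with $\alpha<\frac12$, the short-range formula therefore misses a term of order $t^{-\alpha}$ in $b(n,t)$ and, if $\lam_0\neq0$, a term of order $t^{1-\alpha}$ in the phase.

We do not treat the soliton region or the zones around $|n|=t$, and we do not claim that the error term is optimal.

From now on $\eps=t^{-\alpha}$, so that $\eps\ge t^{-1/2}$, and $t$ is large. Implicit constants, and small positive constants $c$, depend only on the data and on $C$. We write $\partial u(j)=u(j+1)-u(j)$, and $\sig_1,\sig_3$ are the Pauli matrices.

\section{Scattering theory and the Riemann--Hilbert problem}

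To a solution of $H\psi=\lam\psi$ we attach the vector $Y(j)=(\psi(j),a(j-1)\psi(j-1))^\top$. The Lax pair then reads $Y(j+1)=A(j)Y(j)$, $\dot Y(j)=B(j)Y(j)$, where
\be\label{AB}
A(j)=\frac1{a(j)}\begin{pmatrix}\lam-b(j)&-1\\a(j)^2&0\end{pmatrix},\qquad
B(j)=\begin{pmatrix}\lam-b(j)&-2\\2a(j-1)^2&b(j)-\lam\end{pmatrix}.
\ee
The propagator between any two points of $\Z\times\R$ is entire in $\lam$, real for real $\lam$, and has determinant one. For constant $u$ the matrix
\be\label{defE}
E(\lam,u)=\Big(\frac{y_0}{y}\Big)^{1/2}\begin{pmatrix}1&1\\az&a/z\end{pmatrix}
=\Big(\frac{y_0}{y}\Big)^{1/2}\begin{pmatrix}1&1\\\frac{\lam-b-y}2&\frac{\lam-b+y}2\end{pmatrix}
\ee
satisfies $AE=Ez^{-\sig_3}$, $BE=yE\sig_3$, and $\det E=y_0$. On $I$ we have $\ol E=E\sig_1$. Set
\[
\Omega=\{\lam\,|\,\im\lam\ge0,\ |\lam|\le2\Lambda,\ |\lam\mp1|\ge\rho/2\},\qquad\kappa(\lam)=\operatorname{dist}(\lam,[-1,1]).
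\]
On $\Omega\times\mathcal N$ the functions $E^{\pm1}$ and $\log z$ are smooth in $u$ with uniform bounds, and $-\log|z|$ is comparable to $\kappa$.

We will use the following form of Levinson's theorem.

\begin{lemma}\label{lem:lev}
Suppose $u(j)\in\mathcal N$ for $j\ge j_0$, and $\sum_{j\ge j_0}|\partial u(j)|$ is sufficiently small. Then for $\lam\in\Omega$ there is a solution
\[
Y(j)=c_+(j)\,E(\lam,u(j))\,(m_+(j),1)^\top,\qquad j\ge j_0,
\]
with
\[
|m_+(j)|\lesssim\sum_{i\ge j}\E^{-c\kappa(i-j)}|\partial u(i)|,\qquad
\frac{c_+(j+1)}{c_+(j)}=z(\lam,u(j))\big(1+O(|\partial u(j)|)\big).
\]
Both $m_+(j)$ and this ratio are continuous on $\Omega$ and analytic in its interior. On a left half-line there is a solution $c_-(j)E(\lam,u(j))(1,m_-(j))^\top$ with the same properties, with $z^{-1}$ in place of $z$ and the sum taken over $i<j$.
\end{lemma}

\begin{proof}
The vector $Z(j)=E(\lam,u(j))^{-1}Y(j)$ satisfies
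\[
Z(j)=z(\lam,u(j))^{\sig_3}\big(\id+O(|\partial u(j)|)\big)Z(j+1).
\]
So the ratio $m$ of its components obeys $m(j)=z^2\big(m(j+1)+O(|\partial u(j)|)\big)$ as long as $|m(j+1)|\le1$. This map has Lipschitz constant at most $1+O(|\partial u(j)|)$. Solve backwards from $m(J)=0$. The results satisfy the stated bound and converge uniformly on $\Omega$ as $J\to\infty$. The second row gives the formula for $c_+$. The left half-line is treated in the same way.
\end{proof}

For $\kappa>0$ these solutions decay exponentially, so they are the Weyl solutions.

\begin{lemma}\label{lem:scat}
The Jost solutions exist for $\lam\in\Omega$, and for large $j>0$ their vectors satisfy
\be\label{jost}
Y_+(j)=\E^{W(\lam,j)}E(\lam,u(j,0))\big((0,1)^\top+O(j^{-\alpha})\big),\qquad |Y_-(j)|\lesssim|\E^{-W(\lam,j)}|,
\ee
with analogous bounds for $j<0$. The functions $\psi_\pm(0)$ and $T=y_0/\det(Y_-,Y_+)$ are analytic and positive at infinity. The function $T$ is analytic and nonzero in $\mathcal O$, and continuous up to $I$. On $I$ we have \eqref{scat} with
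\be\label{unit}
T\ne0,\qquad|T|^2+|R|^2=1,\qquad R_-\ol T=-\ol RT,
\ee
and $T,R_\pm\in C^1(I)$.
\end{lemma}

\begin{proof}
The sums over $i\ge j$ of $|\partial u(i,0)|$ and of $\sup_{i\le x\le i+1}|u(i,0)-v(x)|$ are $O(j^{-\alpha})$. So Lemma~\ref{lem:lev} gives $Y_+$ and its expansion. The recursion for $Z$ shows that every solution is $O(|\E^{-W(\lam,j)}|)$. The left half-line is analogous.

For $|\lam|\ge\Lambda$ the Weyl solution has no zeros, and $\psi_+(j+1)/\psi_+(j)=a(j)/\lam+O(\lam^{-2})$. Hence $\E^{W(\lam,J)}\psi_+(0)/\psi_+(J)$ and its reciprocal are analytic there, including at infinity. They converge uniformly on $|\lam|=\Lambda$, hence on $|\lam|\ge\Lambda$. This gives the claim at infinity for $\psi_+(0)$, and likewise for $\psi_-(0)$ and $T$. The Wronskian $\det(Y_-,Y_+)$ does not vanish off the spectrum. On $I$ we have $\det(\ol{Y_+},Y_+)=\det(Y_-,\ol{Y_-})=y_0$, which yields \eqref{scat} and \eqref{unit} as in the short-range case.

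It remains to show $Y_\pm(0)\in C^1(I)$. The following estimates hold in $C^1(I)$ for large $j$. With $E_j=E(\lam,v(j))$ and $D_j=z(\lam,v(j))^{-\sig_3}$ we have
\[
E_{j+1}^{-1}A(j)E_j=(\id+K_j)D_j+O(|w(j)|),
\]
where $K_j=O(j^{-1-\alpha})$ and $K_{j+1}-K_j=O(j^{-2-\alpha})$. Since $z^2$ stays away from $1$, there is an off-diagonal $N_j$ with the same bounds such that $N_j-D_jN_jD_j^{-1}$ is the off-diagonal part of $K_j$. In the frame $E_j(\id+N_j)$ the transfer matrix becomes
\[
(\id+K_j^{\rm diag})D_j+O(|w(j)|+j^{-2-\alpha}).
\]
The product of the diagonal parts up to $j$ equals $\E^{-W(\lam,j)\sig_3}$ times an invertible factor converging in $C^1(I)$. This product is bounded, as is its inverse, and its derivative is $O(j)$. After dividing it out, the transfer matrices are $\id+O(j|w(j)|+j^{-1-\alpha})$ in $C^1(I)$, so their product converges in $C^1(I)$.
\end{proof}

Propagate $Y_\pm$ to the point $(n,t)$ by \eqref{AB}, with no further normalization, and set
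\[
M(\lam)=\big(T\,Y_-(n,t),\ Y_+(n,t)\big),\qquad\det M=y_0 .
\]
The relations \eqref{scat} hold at $(n,t)$ as well, and they express the jump of $M$ across $I$. We will not need its behavior on the rest of the spectrum. The solution of \eqref{toda} is recovered at infinity. Write $\ti E=E(\cdot,\ti u)$.

\begin{lemma}\label{lem:rec}
Suppose $\lam^n\E^{t\lam+g(\lam)}$ is analytic and nonzero at infinity. Then $X=M\E^{g\sig_3}\ti E^{-1}$ is analytic at infinity and $X(\infty)$ is diagonal. If $X(\infty)^{-1}X=\id+X^1\lam^{-1}+X^2\lam^{-2}+\cdots$, then
\[
a(n-1,t)^2=(1+X^1_{12})(\ti a^2+X^1_{21}),\qquad
b(n,t)=\ti b-X^1_{22}+\frac{X^1_{11}+X^2_{12}-\ti bX^1_{12}}{1+X^1_{12}} .
\]
\end{lemma}

\begin{proof}
The columns of $M$ are multiples of $(1,s_-)^\top$ and $(1,s_+)^\top$, where
\[
s_-=a(n-1,t)^2\lam^{-1}+O(\lam^{-2}),\qquad s_+=\lam-b(n,t)+O(\lam^{-1})
\]
are Weyl functions. By \eqref{AB}, $\partial_t\log\psi_+=\lam-b-2s_+=-\lam+O(1)$. Hence $\psi_+(n,t)\E^{-g}$ is analytic at infinity with a value $\beta_0\ne0$. Since $\det M=y_0$, we get $T\psi_-(n,t)\E^{g}\to\beta_0^{-1}$, and so $X(\infty)=\diag(\beta_0^{-1},\beta_0)$. As a M\"obius map, $X$ sends $\ti a\ti z$ to $s_-$ and $\ti a/\ti z$ to $s_+$. The leading order of the second relation gives $\beta_0^2=1+X^1_{12}$. Its next order gives $b(n,t)$, and the first relation gives $a(n-1,t)$.
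\end{proof}

\section{Conjugation and deformation}\label{sec:def}

We split the rectangle $|\re\lam|<\Lambda$, $|\im\lam|<\rho$ into the square
\[
Q=\{|\re\lam-\lam_*|<\rho,\ |\im\lam|<\rho\}
\]
and the rectangles $D_-$ and $D_+$ to its left and right. The diagonals cut $Q$ into an upper, a lower, a left, and a right triangle. All matrices constructed in this section and the next satisfy $X(\ol\lam)=\ol{X(\lam)}$, so we give formulas only for $\im\lam\ge0$.

\begin{lemma}\label{lem:sign}
If $\rho$ is small enough, depending only on $C$, then for large $t$
\begin{align}\label{sign1}
\pm\re G(\lam)&\le-ct\,|\re\lam-\lam_*|\im\lam, &&0\le\im\lam\le\pm2(\re\lam-\lam_*)\le4\rho,\\ \label{sign2}
\pm\re G(\lam)&\le-ct\,\kappa(\lam),&&\lam\in\partial D_\pm .
\end{align}
\end{lemma}

\begin{proof}
We treat the upper signs; the lower ones are symmetric. Since $G$ is imaginary on $I$, we have $\re G(\xi+\I\eta)=-\eta\im G'(\xi)+O(t\eta^3)$. By \eqref{GPhi}, $\im G'(\xi)\ge ct(\xi-\lam_*)$ for $0\le\xi-\lam_*\le2\rho$, with constants independent of $\rho$. This gives \eqref{sign1}, and \eqref{sign2} on the left side of $D_+$.

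On the other sides it suffices to show $\re\Phi\le-c$. With $z(\lam,0)=\E^{-k+\I\theta}$ we have $\re\Phi=-2(\sinh k\cos\theta-\lam_0k)$ and $k\ge c$. Moreover,
\[
\cos\theta=\tfrac12(|\lam+1|-|\lam-1|)\ge\min(\re\lam,1)-\tfrac\rho2\ge\lam_0+\tfrac\rho3 .
\]
If $\cos\theta\ge0$, use $\sinh k\ge k$. Otherwise $\lam$ is away from $\pm1$, so $k=O(\rho)$ and $\sinh k=k(1+O(\rho^2))$.
\end{proof}

Let $d_0$ be defined like $d$ in \eqref{defd}, but with $\ti y$ and $\lam_*$ in place of $y_0$ and $\lam_0$. By deforming the loop, $d_0$ extends to $\mathcal O$ and up to $I\setminus\{\lam_*\}$. Put $\nu_*=\nu(\lam_*)$.

\begin{lemma}\label{lem:d}
The function $d_0/\ti y$ is analytic in $\re\lam>\lam_*$ and vanishes at infinity. The function $(d_0+\log T)/\ti y$ extends analytically to $\re\lam<\lam_*$. Both are real for real $\lam$ in these half-planes. In the upper half of $Q$, with $\ell=|\lam-\lam_*|$,
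\be\label{dloc}
\aligned
d_0(\lam)&=-\I\nu_*\log(\lam-\lam_*)+\I\chi_*+O(\ell|\log\ell|),\\
T(\lam)&=T(\lam_*)+O(\ell|\log\ell|),
\endaligned
\ee
where $\chi_*\in\R$ and $\chi_*=\chi(\lam_0)+O(\eps\log t)$.
\end{lemma}

\begin{proof}
The first claims follow from Plemelj's formula and the symmetry of the loop. Next collapse the loop onto the real axis between $\lam_0-2\rho$ and $\lam_*$. Since $\ti y(\mu\pm\I0)=\pm\I|\ti y(\mu)|$, this gives
\[
d_0(\lam)=\ti y(\lam)\left(\int_{\lam_0-2\rho}^{\lam_*}\frac{\nu(\mu)}{|\ti y(\mu)|}\frac{d\mu}{\lam-\mu}+h(\lam)\right),
\]
where $h$ is analytic near $\ol Q$ and real on the real axis. The density is $C^1$. Subtracting its value at $\lam_*$ yields the expansion of $d_0$. It also shows that $\chi_*$ has modulus of continuity $O(x|\log x|)$ in $\lam_*$ and is Lipschitz in $\ti u$. The same estimate for Cauchy integrals applies to $T$, whose boundary values on $I$ are $C^1$.
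\end{proof}

We will conjugate with
\[
g=G+d_0+d_1,
\]
where $d_1$ is a small correction defined in \eqref{defd1} below. For now we only need its properties. The function $d_1/\ti y$ is analytic outside $\ol{D_+\cup D_-}$, real on the real axis, and zero at infinity. Moreover, $d_1=O(\eps\log t)$, and $d_1,d_1'=O(\eps)$ for $|\lam-\lam_*|\le\rho/2$. In particular, on $Q\cap\R$ the function $g$ is imaginary to the right of $\lam_*$, and $g+\log T$ is imaginary to the left.

Since $R_\pm$ are not analytic, we approximate them. Extend $R$ to a compactly supported Lipschitz function on $\R$. Convolve it with a Schwartz approximate identity whose Fourier transform is supported in $[-L,L]$, $L\ge1$. The result $R^L$ is entire, and
\be\label{approx}
\aligned
&|R^L-R|\lesssim L^{-1}\ \text{ on }\R,\qquad |R^L|+|(R^L)'|\lesssim\E^{L|\im\lam|},\\
&|R^{2L}-R^L|\lesssim L^{-1}\E^{2L|\im\lam|}.
\endaligned
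\ee
Let $\xi_k=2^{-k}\rho$ for $0\le k\le k_0$, where $t^{-1/2}\le\xi_{k_0}<2t^{-1/2}$, and set $\xi_{k_0+1}=0$. Let $\delta>0$ be a small constant and $L_k=\delta t\xi_k$. Define
\[
R^a(\lam)=R^{L_k}(\lam)\quad\text{for}\quad\xi_{k+1}<|\re\lam-\lam_*|<\xi_k,
\]
and define $R_-^a$ from $R_-$ in the same way. For small $\delta$, the decay \eqref{sign1} dominates the growth \eqref{approx} in the left and right triangles, up to a bounded factor in the innermost strip.

Now set
\be\label{defX}
X=\begin{cases}
M\low{-R^a}\E^{g\sig_3}\ti E^{-1}&\text{in the right triangle},\\[4mm]
MT^{-\sig_3}\upp{-R^a_-}T^{\sig_3}\E^{g\sig_3}\ti E^{-1}&\text{in the left triangle},\\[4mm]
M\E^{g\sig_3}\ti E^{-1}&\text{elsewhere outside }D_\pm .
\end{cases}
\ee
Then $\det X=1$. Call a matrix function $\Delta$ on a contour \emph{negligible} if
\[
\|\Delta\|_\infty=o(1),\qquad\|\Delta\|_2=O(t^{-1/2}),\qquad\|\Delta\|_1=O(t^{-1}\log t).
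\]
Introduce
\be\label{defr}
\aligned
\zeta&=\varkappa(\lam-\lam_*),\qquad\varkappa=|2G''(\lam_*)|^{1/2},\\
r&=R(\lam_*)\,\varkappa^{2\I\nu_*}\,\E^{2G(\lam_*)+2\I\chi_*+2d_1(\lam_*)}.
\endaligned
\ee
Note that $|r|=|R(\lam_*)|$ stays in a compact subset of $[0,1)$.

\begin{lemma}\label{lem:jumps}
Inside $Q$, the jumps of $X$ on the real axis and on the segments $|\re\lam-\lam_*|=\xi_k$ differ from $\id$ by negligible terms. On the upper right and upper left half-diagonals, the value in the upper triangle equals the value in the side triangle times $\ti EJ\ti E^{-1}$. Up to negligible terms, $J$ is given respectively by
\[
\low{r\zeta^{-2\I\nu_*}\E^{\I\zeta^2/2}}\qquad\text{and}\qquad\upp{-\frac{\ol r}{1-|r|^2}\zeta^{2\I\nu_*}\E^{-\I\zeta^2/2}} .
\]
\end{lemma}

\begin{proof}
On the real axis to the right of $\lam_*$, \eqref{scat} gives
\[
X(\lam+\I0)=\Big[(\ol{Y_+},Y_+)\E^{g\sig_3}\ti E^{-1}\Big]\ \ti E\low{(R-R^a)\E^{2g}}\ti E^{-1}.
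\]
The bracket is a real matrix, since $g$ is imaginary and $\ol{\ti E}=\ti E\sig_1$. Hence the jump is $\id+O(|R-R^a|)$, that is, $\id+O\big(\min(t^{-1/2},(t|\lam-\lam_*|)^{-1})\big)$. On the segment $\re\lam=\lam_*+\xi_k$ the jump is
\[
\id+O\big(|(R^{2L_k}-R^{L_k})\E^{2g}|\big)=\id+O\big((t\xi_k)^{-1}\E^{-ct\xi_k|\im\lam|}\big).
\]
Both errors are negligible, the second one after summing over $k$.

On the upper right half-diagonal, $J$ is lower triangular with entry $R^a\E^{2g}$. We have $2G=2G(\lam_*)+\I\zeta^2/2+O(t\ell^3)$. By \eqref{sign1}, \eqref{dloc}, and \eqref{approx}, the entry differs from $r\zeta^{-2\I\nu_*}\E^{\I\zeta^2/2}$ by
\[
O\big((t^{-1/2}+\ell|\log\ell|+t\ell^3)\E^{-ct\ell^2}\big),
\]
which is negligible.

On the left use $MT^{-\sig_3}=(Y_-,TY_+)$ and $g+\log T$ in place of $M$ and $g$. Now $J$ is upper triangular with entry $R^a_-T^{-2}\E^{-2g}$, and $R_-T^{-2}=-\ol R/(1-|R|^2)$ on $I$ by \eqref{unit}. The estimates are the same.
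\end{proof}

\section{The band edges}\label{sec:edge}

It remains to define $X$ in $D_\pm$. We give the details for $D_+$ and then list the changes for $D_-$. Put
\[
\hat u=v(x_+),\qquad j_+=\lceil x_+\rceil,\qquad\Omega_+=\{\lam\in\Omega\,|\,\operatorname{dist}(\lam,\partial D_+)\le\rho/2\},
\]
and let $\hat y,\hat z,\hat E$ refer to $\hat u$. By \eqref{mean} the bands of $\hat u$ and $\ti u$ have the same upper edge. So $\hat y/\ti y$ is analytic and nonzero near $\ol{D_+}$.

\begin{theorem}\label{thm:edge}
There is a matrix function $X^\flat$, analytic near $\ol{D_+}$, real on the real axis, and of determinant one, such that on $\Omega_+$
\be\label{edge}
M=X^\flat(\id+\eta)\hat E\,\E^{-(G+\varphi_0+\varphi_1)\sig_3}\low{\tau}.
\ee
Here $\varphi_0=(j_+-x_+)\log\hat z$. The functions $\varphi_1$ and $\tau$ are continuous on $\Omega_+$ and analytic in its interior, and
\[
|\eta|\lesssim\min\Big(\eps,\frac1{t\kappa}\Big),\qquad|\varphi_1|\lesssim\eps,\qquad|\tau|\lesssim\E^{C_1\delta t\kappa},
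\]
with $C_1$ independent of $\delta$. On $I\cap\Omega_+$ we have $\tau=R+O(\eps)$.
\end{theorem}

\begin{proof}
By Cauchy's formula, $\ti W(\lam,x)=\ti y\,(\mathcal C_+(\lam,x)+\mathcal C_-(\lam,x))$. Hence \eqref{defG} implies
\be\label{GW}
\aligned
G-W(\cdot,x_+)&=(n-x_+)\log\ti z-\ti y\,(t+\pi_-),\\
G-W(\cdot,x_-)&=(n-x_-)\log\ti z-\ti y\,(t-\pi_+).
\endaligned
\ee
The quotient $\log\ti z/\ti y$ is analytic off $(-\infty,e_-(\ti u)]$ and equals $-1/(2\ti a)$ at $e_+(\ti u)$. So
\[
q=-\frac{G-W(\cdot,x_+)}{\hat y}
\]
is analytic in $\re\lam>-1+\rho/2$, real on the real axis, and $O(t)$ on bounded sets. The first equation in \eqref{hodo} says precisely that $q(e_+(\hat u))=0$. On the real axis multiply $q$ by a smooth cutoff which is $0$ for $\lam\le-1+\rho$ and $1$ for $\lam\ge-1+2\rho$. Then $q$ vanishes at both edges of the band of $\hat u$.

Apply Theorem~\ref{thm:flow} with this $q$ and $x_0=x_+$. It gives coefficients $u^\flat(j,s)$ with $u^\flat(j,0)=u(j,0)$ for $j\ge\delta t$, and a propagator $U^\flat$. Let $U$ be the propagator of the Toda lattice from $(j_+,0)$ to $(n,t)$, and set $X^\flat=U(U^\flat)^{-1}$.

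For $j\ge\delta t$ and $s=0$, the Jost solution $Y_+$ is also the right solution of Lemma~\ref{lem:lev} for $u^\flat$. Let $Y^\flat_-$ be the left solution for $u^\flat$, normalized by $\det(Y_-^\flat,Y_+)=y_0$. This normalization means
\be\label{cc}
c_-c_+(1-m_-m_+)=1 .
\ee
Define $\tau$ by $TY_-=Y^\flat_-+\tau Y_+$ for $j\ge\delta t$, so that $y_0\tau=\det(Y^\flat_-,TY_-)$. Evaluate this at $j=\lceil\delta t\rceil$. By \eqref{jost} and \eqref{cc} both vectors are $O(|\E^{-W(\lam,j)}|)$, which gives the bound for $\tau$. On $I$ we have $Y^\flat_--\ol{Y_+}=(R-\tau)Y_+$. The second component of this identity in the frame $E$ reads
\[
c_-m_--\ol{c_+m_+}=(R-\tau)c_+ .
\]
Since $m_\pm=O(\eps)$ and $|c_\pm|=1+O(\eps)$ on $I$, we get $\tau=R+O(\eps)$.

Now propagate $(Y^\flat_-,Y_+)$ by $U^\flat$ to $(j_+,1)$. By Theorem~\ref{thm:flow} and \eqref{jost}, the coefficient $c_+$ at this point is
\[
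c_+=\E^{W(\lam,j_+)-q\hat y}(1+O(\eps))=\E^{G+\varphi_0}(1+O(\eps)).
\]
Define $\varphi_1=O(\eps)$ by $c_+=\E^{G+\varphi_0+\varphi_1}$. At the same point, Lemma~\ref{lem:lev} and \eqref{flowb} give $|m_\pm|\lesssim\min(\eps,(t\kappa)^{-1})$ and $u^\flat=\hat u+O(t^{-1})$. Together with \eqref{cc} this shows
\[
U^\flat\,(Y^\flat_-,Y_+)(j_+)=(\id+\eta)\hat E\,\E^{-(G+\varphi_0+\varphi_1)\sig_3}.
\]
Since $M=U\,(TY_-,Y_+)(j_+)$, this is \eqref{edge}.
\end{proof}

For $D_-$ take $\hat u=v(x_-)$, $j_-=\lfloor x_-\rfloor$, and
\[
q=-\hat y^{-1}\big((n-x_-)\log(-\ti z)-\ti y\,(t-\pi_+)\big),
\]
cut off near $\lam=1$. The quotient $\log(-\ti z)/\ti y$ equals $1/(2\ti a)$ at $e_-(\ti u)$, so $q$ vanishes there by the second equation in \eqref{hodo}. The auxiliary lattice now shares the solution $Y_-$ with the given one. Using $\log(-z)=\log z+\I\pi$ and the second line of \eqref{GW}, the same proof gives
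\be\label{edgeleft}
MT^{-\sig_3}=X^\flat(\id+\eta)\hat E\,\E^{-(G+\varphi_0+\varphi_1)\sig_3}\upp{\tau}
\ee
near $\partial D_-$, where $\varphi_0=(j_--x_-)\log(-\hat z)$ and a sign $(-1)^{n-j_-}$ is absorbed into $X^\flat$. The bounds are the same, with $\tau=R_-+O(\eps)$ on $I$.

The error $\varphi_1$ is not negligible, and the purpose of $d_1$ is to remove it. On $\partial D_\pm$ let $\ti\varphi_1=\varphi_1\min(1,t|\im\lam|)$, extended to the lower half-plane by conjugation. By Cauchy's estimate $|\varphi_1'|\lesssim\eps/|\im\lam|$. Hence $\ti\varphi_1/\ti y$ is $O(\eps)$ and has Lipschitz constant $O(\eps t)$. Set
\be\label{defd1}
k_1(\lam)=-\frac1{2\pi\I}\sum_\pm\oint_{\partial D_\pm}\frac{\ti\varphi_1(\mu)}{\ti y(\mu)}\frac{d\mu}{\mu-\lam},\qquad d_1=\ti y\,k_1\quad\text{outside }D_\pm .
\ee
Then $k_1=O(\eps\log t)$ up to the contours, and $d_1$ has the properties listed in Section~\ref{sec:def}. On $\partial D_\pm$, the function $d_1-\ti\varphi_1$ is the boundary value of $\ti yk_1$ from inside. We complete \eqref{defX} by
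\[
X=X^\flat K,\qquad K=\hat E\,\E^{h\sig_3}\ti E^{-1},\qquad
h=\begin{cases}d_0-\varphi_0+\ti yk_1&\text{in }D_+,\\ d_0+\log T-\varphi_0+\ti yk_1&\text{in }D_-.\end{cases}
\]

\begin{lemma}\label{lem:edgejump}
The function $X$ is analytic in $D_\pm$ with determinant one. If $\delta$ is small enough, its jumps on $\partial D_\pm$ differ from $\id$ by negligible terms.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:d}, $h/\ti y$ is analytic in $D_\pm$. Across the band $\ti y$, $\hat y$, and $h$ all change sign. By \eqref{defE} this multiplies the matrices in $\hat E$ and $\ti E$ by $\sig_1$ from the right, and leaves the ratio of their scalar prefactors unchanged. So $K$ has no jump. At the common edge $K$ has at most an inverse square root singularity, which is therefore removable. Moreover, $\det K=1$, and $K$ is uniformly bounded on $\partial D_\pm$.

By \eqref{edge}, the value of $X$ just outside $D_+$ is the value inside times
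\[
K^{-1}(\id+\eta)K\cdot\ti E\,\E^{(\ti\varphi_1-\varphi_1)\sig_3}\low{\tau'\E^{2g}}\ti E^{-1}.
\]
Here $\tau'=\tau-R^{L_0}$ on the side shared with $Q$, and $\tau'=\tau$ on the other sides. The terms $\eta$ and $\ti\varphi_1-\varphi_1$ are negligible. For small $\delta$, \eqref{sign2} gives $\tau'\E^{2g}=O(\E^{-ct\kappa})$, which implies the required $L^1$ and $L^2$ bounds.

It remains to show that $\tau'\E^{2G}$ is uniformly small near the point $\lam_*+\rho$. On the rectangle $|\re\lam-\lam_*-\rho|\le\rho/2$, $0\le\im\lam\le\rho$, the function $(\tau-R^{L_0})\E^{2G}$ is analytic and bounded, by \eqref{sign1}. On the bottom side it is $O(\eps)$. By the two-constants theorem it is $O(\eps^{1/2})$ in a fixed neighborhood of $\lam_*+\rho$ in the upper half-plane.

For $D_-$ use \eqref{edgeleft} in the same way.
\end{proof}

\section{Reduction to a Riemann--Hilbert problem on a small cross}

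We quote the solution of the model problem; see \cite{its,dz} and, in this form, \cite[Thm.~A.5]{kt}. Let $|r|<1$ and $\nu_*=-\frac1{2\pi}\log(1-|r|^2)$. Orient the rays $\arg\zeta=-\frac\pi4,\frac\pi4,\frac{3\pi}4,-\frac{3\pi}4$ by increasing real part, and put $\phi=\zeta^{-2\I\nu_*}\E^{\I\zeta^2/2}$. On these rays prescribe, in this order, the jump matrices
\[
\upp{-\ol r\phi^{-1}},\quad\low{r\phi},\quad\upp{-\frac{\ol r\phi^{-1}}{1-|r|^2}},\quad\low{\frac{r\phi}{1-|r|^2}} .
\]
The problem $m^c_+=m^c_-v^c$ with these jumps $v^c$ has a bounded solution with
\be\label{model}
m^c=\id+\frac{\I}{\zeta}\begin{pmatrix}0&-\beta\\\ol\beta&0\end{pmatrix}+O(\zeta^{-2}),\qquad
\beta=\sqrt{\nu_*}\,\E^{\I(\pi/4-\arg r+\arg\Gamma(\I\nu_*))}.
\ee
The bounds are uniform for $r$ in compact subsets of the unit disc.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\check E$ be the analytic continuation of $\ti E$ from the upper half of $Q$ to all of $Q$. In the lower half, $\check E=\ti E\sig_1$. With $\zeta$ and $r$ from \eqref{defr}, define
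\[
\mathcal P=\check E\,m^c(\zeta)\,\check E^{-1},\qquad
\mathcal E=\begin{cases}X\mathcal P^{-1}&\text{in }Q,\\X&\text{outside }Q.\end{cases}
\]
By Lemma~\ref{lem:jumps} and conjugation symmetry, $\mathcal P$ has the same jumps as $X$ on all four half-diagonals, up to negligible terms. Write the jump of $\mathcal E$ as $\id+\Delta$, with $\partial Q$ oriented counterclockwise. Lemmas~\ref{lem:jumps} and~\ref{lem:edgejump} show that $\Delta$ is negligible except for the contribution $\mathcal P^{-1}-\id=O(t^{-1/2})$ on $\partial Q$. Thus $\|\Delta\|_\infty=o(1)$ and $\|\Delta\|_2=O(t^{-1/2})$.

The contour $\Sigma$ of $\mathcal E$ is a connected finite union of segments. Its length inside any disc is at most a fixed multiple of the radius, uniformly in $n$ and $t$. By David's theorem \cite{da}, the boundary values of the Cauchy transform are then bounded operators on $L^2(\Sigma)$, with norms depending only on that multiple.

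The function $F=\mathcal E(\infty)^{-1}\mathcal E$ is bounded and analytic off $\Sigma$. It has continuous boundary values except at finitely many points. Hence
\[
F(\lam)=\id+\frac1{2\pi\I}\int_\Sigma\frac{F_-(\mu)\Delta(\mu)}{\mu-\lam}\,d\mu .
\]
Taking boundary values gives $\|F_--\id\|_2\lesssim\|\Delta\|_2+\|\Delta\|_\infty\|F_--\id\|_2$, so $\|F_--\id\|_2=O(t^{-1/2})$. Replacing $F_-$ by $\id$ in the integral therefore costs $O(t^{-1})$ on $|\lam|=2\Lambda$. On this circle, \eqref{model} and the residue theorem now give
\[
F(\lam)=\id+\frac{Z}{\lam-\lam_*}+O(t^{-1}\log t),\qquad
Z=\ti E(\lam_*)\begin{pmatrix}0&\ol\omega\\\omega&0\end{pmatrix}\ti E(\lam_*)^{-1},\quad\omega=\frac{\I\ol\beta}{\varkappa}.
\]
So in Lemma~\ref{lem:rec} we have $X^1=Z$ and $X^2=\lam_*Z$, up to $O(t^{-1}\log t)$. Multiplying out with \eqref{defE}, we find
\[
Z_{21}+\ti a^2Z_{12}=2\ti a\re\frac{\omega}{\ti z(\lam_*)},\qquad
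Z_{11}-Z_{22}+(\lam_*-\ti b)Z_{12}=2\re\omega .
\]
Since $Z=O(t^{-1/2})$, it follows that
\be\label{final}
\aligned
a(n-1,t)&=\ti a+\re\big(\omega/\ti z(\lam_*)\big)+O(t^{-1}\log t),\\
b(n,t)&=\ti b+2\re\omega+O(t^{-1}\log t).
\endaligned
\ee

It remains to evaluate $\omega$. We have $\varkappa^2=2t|\sin\theta_0|^{-1}(1+O(\eps))$, $\ti z(\lam_*)=\E^{\I\theta_0}+O(\eps)$, $d_1(\lam_*)=O(\eps)$, and $\chi_*=\chi(\lam_0)+O(\eps\log t)$. The expression $\sqrt\nu\,\E^{\I(\arg R-\arg\Gamma(\I\nu))}$ equals $R$ times a smooth function of $|R|^2$, so it is Lipschitz on $I$. The same holds for $\nu$. Hence
\[
\omega=\Big(\frac{\nu(\lam_0)|\sin\theta_0|}{2t}\Big)^{1/2}\E^{\I\Theta}+O(t^{-1/2}\eps\log t),
\]
and the theorem follows from \eqref{final}.
\end{proof}

\appendix

\section{Slowly varying solutions of generalized Toda flows}

Here we construct the auxiliary lattice used in Section~\ref{sec:edge}. Let $\vartheta$ be a smooth function with $\vartheta(x)=0$ for $x\le\frac12$ and $\vartheta(x)=1$ for $x\ge1$. Let $\Pi=\{\lam\,|\,\re\lam>-1+2\rho,\ |\lam|<3\Lambda\}$. Implicit constants may depend on the fixed number $\delta$.

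\begin{theorem}\label{thm:flow}
Let $2\delta t\le x_0\le3t$, $j_0=\lceil x_0\rceil$, $\hat u=v(x_0)$, and $\hat y=y(\cdot,\hat u)$. Let $q$ be real and smooth on $[-2,2]$ and analytic in $\Pi$. Suppose that $q=O(t)$ in $\Pi$, that $q^{(k)}=O(t)$ on $[-2,2]$ for each $k\ge0$, and that $q(e_\pm(\hat u))=0$.

Then for large $t$ there are coefficients $u^\flat(j,s)$, $0\le s\le1$, with $u^\flat(j,0)=\vartheta(\frac j{\delta t})u(j,0)$ and
\be\label{flowb}
\|u^\flat\|_\infty+\|\partial u^\flat\|_1\lesssim\eps,\qquad\|\partial u^\flat\|_\infty+|u^\flat(j_0,s)-\hat u|\lesssim t^{-1}.
\ee
There is also a matrix $U^\flat$, analytic in $\Pi$, real on the real axis, and of determinant one, with the following property. For $\lam\in\Omega$ with $\re\lam\ge-1+3\rho$, it maps the values at $j_0$ of the right and left solutions of Lemma~\ref{lem:lev} for $s=0$ to those of right and left solutions for $s=1$, and
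\be\label{phase}
c_+(j_0,1)=c_+(j_0,0)\,\E^{-q\hat y}(1+O(\eps)).
\ee
\end{theorem}

The version for $x_0<0$ uses $\vartheta(-\frac j{\delta t})$ and $-\Pi$, and has $c_-$ and $\E^{q\hat y}$ in \eqref{phase}. Its proof is the same.

We first choose the generator of the flow. For constant $u$ write $\langle\phi\rangle=\frac1\pi\int_0^\pi\phi\,d\theta$ with $x=b+2a\cos\theta$, and let
\[
\mathcal D_u\phi(\lam)=\Big\langle\frac{\phi(\lam)-\phi(x)}{\lam-x}\Big\rangle .
\]
For $u=0$ the Chebyshev polynomials satisfy $\mathcal D_0T_k=U_{k-1}$ and $\mathcal D_0(y_0^2U_{k-1})=T_k$. By scaling and polynomial approximation, $\mathcal D_u^2(y^2\phi)=\phi$ for all smooth $\phi$. So the function
\[
f=\mathcal D_{\hat u}(\hat y^2q)
\]
satisfies $\mathcal D_{\hat u}f=q$ on $[-2,2]$ and, by analytic continuation, in $\Pi$. It obeys the same bounds as $q$, locally uniformly in $\Pi$.

On the ball $\|u\|_\infty\le\frac1{10}$, where $\|H\|<\frac32$, consider the flow
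\be\label{flow}
\partial_su(j)=V(u)(j)=\big(F_1(j+1)-F_1(j),\ F_2(j)-F_2(j-1)\big),
\ee
with $F_1(j)=f(H)_{jj}$ and $F_2(j)=2a(j)f(H)_{j,j+1}$.

For polynomial $f$ this is the Lax equation $\partial_sH=[P,H]$, where $P$ is the strictly upper minus the strictly lower triangular part of $f(H)$; see \cite[Ch.~12]{tjac} and \cite{or}. Let $\mathcal Q=(f(H)-f(\lam))(H-\lam)^{-1}$. Apply $f(H)=f(\lam)+\mathcal Q(H-\lam)$ to the restrictions of a solution $\psi$ to half-lines. This turns $\partial_s\psi=P\psi$ into $\partial_sY(j)=B^f(j)Y(j)$, where
\[
B^f(j)=\begin{pmatrix}\varpi&-2\mathcal Q_{jj}\\2a(j-1)^2\mathcal Q_{j-1,j-1}&-\varpi\end{pmatrix},\quad
\varpi=f(\lam)-f(H)_{jj}+2a(j-1)\mathcal Q_{j-1,j}.
\]
Hence the zero curvature equation
\be\label{zc}
\partial_sA(j)=B^f(j+1)A(j)-A(j)B^f(j)
\ee
holds along \eqref{flow}. With $\partial_su$ replaced by $V(u)$, this is an identity which is linear in $f$. For $\lam\in[-2,2]$ it extends to our $f$ by polynomial approximation in $C^2[-2,2]$. It then holds in $\Pi$ by analytic continuation.

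\begin{lemma}\label{lem:loc}
Let $\mathcal F(j)$ be $F_1(j)$, $F_2(j)$, or an entry of $B^f(j)$, with $\lam$ in a compact subset of $\Pi$. Then for each $p\ge1$
\[
\Big|\frac{\partial^p\mathcal F(j)}{\partial u(i_1)\cdots\partial u(i_p)}\Big|\lesssim t\prod_{k=1}^p(1+|i_k-j|)^{-5}.
\]
\end{lemma}

\begin{proof}
Expand $f(x)$, or $(f(x)-f(\lam))/(x-\lam)$, in Chebyshev polynomials $T_l(x/2)$. The coefficients are $O(tl^{-N})$ for every $N$. The relevant entries of $T_l(H/2)$ depend only on $u(i)$ with $|i-j|\le l+2$. They are polynomials of degree at most $l$ in $a$ and $b$, and are bounded by one while $\|H\|\le2$. By Markov's inequality their derivatives of order $p$ are $O(l^{2p})$.
\end{proof}

In particular, $V$ is a smooth vector field on the ball in $\ell^\infty$. Let $L(u)=V'(u)$, an infinite matrix of $2\times2$ blocks, and let $S=\diag(4a^2,1)$.

\begin{lemma}\label{lem:const}
For constant $u$ we have $B^f=(\mathcal D_uf)B$, and $SL(u)$ is skew-symmetric. The Jacobian of the map $u\mapsto(F_1,F_2)$ on constant states vanishes at $\hat u$.
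\end{lemma}

\begin{proof}
For constant $u$ we have $\mathcal Q_{jj}=\mathcal D_uf(\lam)$ and $f(H)_{jj}-f(\lam)=(b-\lam)\mathcal Q_{jj}+2a\mathcal Q_{j-1,j}$. This gives the first claim.

Let $f$ be a polynomial, and consider a finitely supported perturbation of a constant state $(a_0,b_0)$. Conservation of the regularized trace of $H^2$ reads
\[
\sum_j\Big(2(a(j)^2-a_0^2)\,V_1(j)+(b(j)-b_0)\,V_2(j)\Big)=0 .
\]
The quadratic part of this identity is $\langle Sh,Lh\rangle=0$ for all finitely supported $h$. It extends to smooth $f$ by approximation.

On constants, $F_1=\langle f\rangle$ and $F_2=\langle(x-b)f\rangle$. Integration by parts in $\theta$ shows that the entries of the Jacobian are $\langle f'\rangle$, $4a^2\langle f'\rangle$, and, twice, $2a\langle f'\cos\theta\rangle$. It also shows that $\mathcal D_uf(e_\pm)=\langle(1\pm\cos\theta)f'\rangle$. At $\hat u$ these two numbers are $q(e_\pm(\hat u))=0$, so the Jacobian vanishes.
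\end{proof}

Introduce the weight $\mathsf w(x)=(1+|x|/t)^{(1+\alpha)/2}$, and write $\|h\|_{\mathsf w}=\|\mathsf wh\|_2$, on a lattice or on $\R$. By the Cauchy--Schwarz inequality,
\be\label{cs}
\|h\|_1\lesssim t^{1/2}\|h\|_{\mathsf w}.
\ee

\begin{lemma}\label{lem:energy}
Let $u$ solve \eqref{flow} on a lattice $x+\Z$ with $\|\partial u\|_\infty\le1/t$. If $\partial_sh=L(u)h+k$, then for $s\le1$
\[
\|h(s)\|_{\mathsf w}\lesssim\|h(0)\|_{\mathsf w}+\int_0^s\|k(s')\|_{\mathsf w}\,ds' .
\]
\end{lemma}

\begin{proof}
Compare $u$ with the constant sequence $u(j)$. Lemmas~\ref{lem:loc} and~\ref{lem:const} give
\[
|S_jL_{ji}+L_{ij}^\top S_i|\lesssim t\|\partial u\|_\infty(1+|i-j|)^{-4},\qquad|\partial_sS_j|\lesssim t\|\partial u\|_\infty .
\]
Moreover, $|L_{ji}|\lesssim t(1+|i-j|)^{-5}$ and $|\mathsf w(i)/\mathsf w(j)-1|\lesssim|i-j|/t$. Hence
\[
|\mathsf w(j)^2S_jL_{ji}+\mathsf w(i)^2L_{ij}^\top S_i|\lesssim\mathsf w(i)\mathsf w(j)(1+|i-j|)^{-3}.
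\]
By Schur's test, the derivative of $\sum_j\mathsf w(j)^2\langle S_jh_j,h_j\rangle$ is $O(\|h\|_{\mathsf w}^2+\|h\|_{\mathsf w}\|k\|_{\mathsf w})$. Now apply Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
\emph{Step 1: the smooth part.} Solve \eqref{flow} on every lattice $x+\Z$ with the data $v^\flat(x,0)=\vartheta(\frac x{\delta t})v(x)$. This defines a function $v^\flat(x,s)$ which is $C^3$ in $x$. Put
\[
\mathcal M(s)=\sum_{k=1}^3t^{k-1/2}\|\partial_x^kv^\flat(\cdot,s)\|_{\mathsf w}.
\]
Hypothesis~\ref{hyp} gives $\mathcal M(0)\lesssim\eps$. Sobolev's inequality gives $\|\partial_x^kv^\flat\|_\infty\lesssim\mathcal Mt^{-k}$ for $k=1,2$. As long as $\mathcal M\le\eps^{1/2}$, we have $|V(v^\flat)|\lesssim\mathcal M$. So the solution stays in the ball, and Lemma~\ref{lem:energy} applies.

By the chain rule, $\partial_x^kv^\flat$ solves the linearized equation with a forcing term. This term is a lattice difference of expressions
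\[
F^{(p)}(v^\flat)\big[\partial_x^{k_1}v^\flat,\dots,\partial_x^{k_p}v^\flat\big],\qquad p\ge2,\quad k_i\ge1,\quad\textstyle\sum k_i=k,
\]
where $F=(F_1,F_2)$. Estimate the difference in $\|\cdot\|_{\mathsf w}$ by the $x$-derivative. The resulting terms have $\sum k_i=k+1$ and $k_i\le3$, and at most one $k_i$ equals $3$. Put the factor of highest order in $\|\cdot\|_{\mathsf w}$ and the others in $L^\infty$. By Lemma~\ref{lem:loc} the forcing is $O(\mathcal M^2t^{1/2-k})$.

Applying Lemma~\ref{lem:energy} and integrating over $x\in[0,1)$, we get $\mathcal M(s)\lesssim\eps+\int_0^s\mathcal M^2$. By continuity, the solution exists up to $s=1$ and $\mathcal M\lesssim\eps$. Together with \eqref{cs} this gives
\be\label{vb}
\|v^\flat\|_\infty+\|\partial_xv^\flat\|_1\lesssim\eps,\qquad\|\partial_x^kv^\flat\|_\infty\lesssim\eps t^{-k},\quad k=1,2 .
\ee

\emph{Step 2: the value at $x_0$.} Let $\mathcal J(u)$ be the Jacobian from Lemma~\ref{lem:const}, so that $|\mathcal J(u)|\lesssim t|u-\hat u|$. By Lemma~\ref{lem:loc} and \eqref{vb},
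\[
\partial_sv^\flat=\mathcal J(v^\flat)\,\partial_xv^\flat+O\big(t\|\partial_x^2v^\flat\|_\infty+t\|\partial_xv^\flat\|_\infty^2\big).
\]
Hence $|\partial_sv^\flat(x_0,s)|\lesssim\eps|v^\flat(x_0,s)-\hat u|+\eps/t$, and $v^\flat(x_0,0)=\hat u$. Therefore
\be\label{still}
|v^\flat(j,s)-\hat u|\lesssim(1+|j-j_0|)\,\eps/t .
\ee

\emph{Step 3: the short-range part.} Let $u^\flat$ solve \eqref{flow} with the stated data, and let $h=u^\flat-v^\flat$ on $\Z$. Then
\[
\|h(0)\|_{\mathsf w}\lesssim t^{-1}\sum_{j\ge\delta t/2}j|w(j)|=o(t^{-1}).
\]
Moreover, $\partial_sh=L(v^\flat)h+k$ with $\|k\|_{\mathsf w}\lesssim t\|h\|_\infty\|h\|_{\mathsf w}$. As long as $t\|h\|_\infty\le1$, Lemma~\ref{lem:energy} and Gronwall's inequality give $\|h\|_{\mathsf w}=o(t^{-1})$. By continuity this holds up to $s=1$. By \eqref{cs}, $\|h\|_1\lesssim t^{-1/2}\le\eps$. This proves \eqref{flowb}.

\emph{Step 4: the propagator.} Let $U^\flat$ be the propagator from $s=0$ to $s=1$ of $\partial_sY=B^f(j_0)Y$ along $u^\flat$. It is analytic in $\Pi$, real on the real axis, and has determinant one. By \eqref{zc}, the propagators at the various sites map solutions to solutions. Since $B^f(j)$ is bounded in $j$, they map Weyl solutions to Weyl solutions. It suffices to prove \eqref{phase} for $\im\lam>0$ with uniform constants; all claims then extend to real $\lam$ by continuity.

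First consider the lattice $v^\flat$. By \eqref{still} and Lemmas~\ref{lem:loc} and~\ref{lem:const},
\[
\hat E^{-1}B^f(j_0)\hat E=q\hat y\,\sig_3+O(\eps),\qquad\hat E=E(\cdot,\hat u).
\]
By Lemma~\ref{lem:lev}, the right solution satisfies $\hat E^{-1}Y(j_0,s)=c_+(j_0,s)\big((0,1)^\top+O(\eps)\big)$. So the second component of this vector has logarithmic derivative $-q\hat y+O(\eps)$. This is \eqref{phase} for $v^\flat$.

Finally we compare the two lattices. For either one, denoted by $u$, and for $J>j_0$, Lemma~\ref{lem:lev} gives
\[
\frac{c_+(j_0,1)}{c_+(j_0,0)}=\frac{c_+(J,1)}{c_+(J,0)}\prod_{j=j_0}^{J-1}\frac{z(\lam,u(j,0))}{z(\lam,u(j,1))}\,(1+O(\eps)).
\]
The products for $u^\flat$ and $v^\flat$ differ by a factor $1+O(\sup_s\|h\|_1)=1+O(\eps)$, uniformly in $J$. Now let $J\to\infty$ with $t$ and $\lam$ fixed. The weighted bounds and \eqref{flow} show that $u(J,s)$ and $m_+(J,s)$ tend to zero uniformly in $s$. The argument just used at $j_0$ then gives $c_+(J,1)/c_+(J,0)\to\E^{-y_0\mathcal D_0f}$ for both lattices. Hence \eqref{phase} holds for $u^\flat$ as well.
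\end{proof}

\end{document}
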